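\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\Coind}{\mathop{\mathrm{Coind}}\nolimits}
\newcommand{\Tot}{\mathop{\mathrm{Tot}}\nolimits}
\newcommand{\hgt}{\mathop{\mathrm{ht}}\nolimits}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\p}{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title{Topology and Ext between arbitrary monoid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a spectral sequence converging to $\mathrm{Ext}$ between any two modules over the algebra of any finite monoid, over any commutative ring. Its first page is assembled from the (co)homology of spaces attached to the principal one-sided ideals. This extends a theorem of Steinberg, in which the first module is inflated from the group completion and the second is coinduced from a maximal subgroup. For regular, and more generally right p.p., monoids in good characteristic, we replace the spectral sequence by a single finite complex. As applications, we bound the global dimension and express $\mathrm{Ext}$ between any two simple modules of a finite band as the cohomology of a finite CW complex. We also show that the classifying spaces of finite bands are, up to homotopy, exactly the finite simply connected complexes.
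\end{abstract}
\maketitle

\section{Introduction}
Over a field, every $\Ext$ group between representations of a group is a cohomology group of one space, the classifying space, with local coefficients. The classifying space of a monoid $M$ is far less informative. Its local systems are the representations in which all of $M$ acts invertibly, and it is contractible as soon as $M$ has a zero. A topological approach to the algebra $KM$ therefore needs other spaces, and these are supplied by the principal ideals of $M$.

Margolis, Saliola and Steinberg~\cite{MSS,MSS2} expressed $\Ext$ between the simple modules of a left regular band in terms of posets of principal right ideals. Steinberg then proved a theorem that applies to all monoids, but to special modules~\cite[Theorem~4.7]{St1}. Let $e$ be an idempotent with maximal subgroup $G_e$, let $R(e)$ be the set of non-generators of $eM$, and let $U$ be a $KG_e$-module. If $V$ is projective over $K$ and inflated from the group completion of $M$, he obtains a spectral sequence
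\begin{equation}\label{eq:old}
\Ext^p_{KG_e}\bigl(\til H_{q-1}(\mathcal B(R(e)\rtimes M),K),\Hom_K(V,U)\bigr)\Rightarrow \Ext^{p+q}_{KM}(V,\Coind_e(U)).
\end{equation}
In~\cite{St2} he used it to treat all simple modules of finite regular left duo monoids. In general both hypotheses are restrictive. If $M$ has a zero, the first forces $M$ to act trivially on $V$. As for the second, a simple module is usually only the socle of a coinduced module.

Our main result, Theorem~\ref{t:main}, removes both hypotheses. To each $x\in M$ we attach two families of modules over its Sch\"utzenberger group $G_x$. The first, $H_p(x,V)$, is the homology of the pair $(\mathcal B(xM\rtimes M),\mathcal B(R(x)\rtimes M))$ with coefficients in $V$. The second, $H^q(x,W)$, is the relative cohomology of the poset of principal left ideals in $Mx$, with coefficients $My\mapsto yW$. For every finite monoid and all modules $V,W$ over a field of good characteristic, the theorem gives a spectral sequence
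\begin{equation}\label{eq:new}
\bigoplus_x\bigoplus_{p+q=n}\Hom_{KG_x}(H_p(x,V),H^q(x,W))\Rightarrow \Ext^n_{KM}(V,W),
\end{equation}
where $x$ runs over representatives of the $\mathscr J$-classes. Over an arbitrary commutative ring, $\Hom$ is replaced by hyperext. When $W$ is coinduced from $G_e$, only one $\mathscr J$-class contributes, and~\eqref{eq:old} is recovered.

If $M$ is regular and the characteristic is good, then $KM$ is quasi-hereditary~\cite{Putcha}. The left side of~\eqref{eq:new} is then an instance of the sum $\bigoplus\Ext(V,\nabla)\otimes\Ext(\Delta,W)$ familiar from the work of Cline, Parshall and Scott~\cite{CPS}. See~\cite{DS,DLL,Aoki} for related recent work on Reedy algebras. In that case our contribution is the topological identification of the terms, together with the finite complex described below. A general monoid algebra has no such structure. We rely instead on a finite resolution of an arbitrary module by cochains on the poset of principal left ideals (Theorem~\ref{t:resolution}). Its model is the resolution in~\cite[Theorem~6.4]{St1}, which concerns regular monoids and modules inflated from the group completion.

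For right p.p.\ monoids, a class containing the regular ones, $H_p(x,V)$ is also the homology of an order complex. In good characteristic we then obtain an exact formula: $\Ext_{KM}(V,W)$ is the cohomology of one explicit finite complex (Theorem~\ref{t:finite}). We deduce a topological bound on the global dimension, and we extend the computation of $\Ext$ between simple modules in~\cite{MSS} from left regular bands to all finite bands. Examples show that the obvious further strengthenings are false. The spectral sequence need not degenerate, even for a band, and constant coefficients do not suffice, even for an aperiodic regular monoid.

Finally, we determine which classifying spaces bands can have. Fiedorowicz~\cite{Fied} conjectured that every finite simply connected complex is homotopy equivalent to the classifying space of a finite monoid. After partial results in~\cite{Sweeney,MS}, this was proved by Ben-Bassat~\cite{BB}, by realizing mapping cones. We follow the mapping cone strategy and show that it can be carried out with bands (Theorem~\ref{t:bands}). To our knowledge this refinement is new.

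The paper is organized as follows. Section~\ref{s:2} contains the semigroup theory and the homological lemma that we need. Section~\ref{s:3} defines the complexes attached to an element and a module. Section~\ref{s:4} proves the main theorem. Section~\ref{s:5} treats right p.p.\ monoids and gives the examples. The last section concerns classifying spaces of bands.

\section{Sch\"utzenberger groups and coinduced modules}\label{s:2}
Throughout, $K$ is a commutative ring with unit, $M$ is a monoid, and unadorned tensor products are over $K$. The semigroup theory recalled here can be found in~\cite{CP} and~\cite[Appendix~A]{RS}.

Let $R_x,L_x,J_x$ be the $\mathscr R$-, $\mathscr L$- and $\mathscr J$-classes of $x\in M$, and let $R(x)$ be the right ideal $xM\setminus R_x$. For $y=ax\in Mx$ and $z=xb\in xM$, put
\[y\circ z=axb=yb=az.\]
This product depends on $x$, but not on the choice of $a$ and $b$ (cf.~\cite{CS}). It makes $G_x=R_x\cap L_x$ a group with identity $x$, the \emph{Sch\"utzenberger group} of $x$. The group acts on the left of $xM$ by automorphisms of right $M$-sets, and on the right of $Mx$ by automorphisms of left $M$-sets. Moreover $(y\circ g)\circ z=y\circ(g\circ z)$. If $x$ is idempotent, then $\circ$ is the product of $M$ and $G_x$ is the maximal subgroup at $x$. We use Green's lemma in the following form.
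\begin{enumerate}
\item[(G1)] $G_x$ acts freely on $R_x$, and its orbits are the nonempty intersections of $R_x$ with $\mathscr L$-classes.
\item[(G2)] If $r=xb$ and $x=rb'$, then $y\mapsto y\circ r=yb$ is an isomorphism of left $M$-sets $Mx\to Mr$, with inverse $y\mapsto yb'$.
\end{enumerate}

The monoid $M$ is \emph{stable} if $xm\in J_x$ implies $xm\in R_x$, and $mx\in J_x$ implies $mx\in L_x$. In a stable monoid, each $\mathscr L$-class in $J_x$ meets $R_x$. Let $\hgt(x)$ be the supremum of the lengths of the chains of principal two-sided ideals contained in $MxM$. We say that $M$ has \emph{finite height} if it is stable and $\hgt(1)<\infty$. Finite monoids have finite height, and so does the monoid of $n\times n$ matrices over any field. We fix a set $T_k$ of representatives of the $\mathscr J$-classes of height $k$.

If $M$ is finite, call $K$ \emph{good} for $M$ if the order of each maximal subgroup is a unit in $K$. Each $|G_x|$ is then a unit as well. Indeed, $a\mapsto ax$ maps the finite monoid $\{a\mid ax\in G_x\}$ homomorphically onto $G_x$, so $G_x$ is a quotient of a subgroup of $M$.

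The $KG_x$-$KM$-bimodule $KR_x=K[xM]/K[R(x)]$ is free over $KG_x$ by (G1). For a $KG_x$-module $U$, we define the $KM$-module
\[\Coind_x(U)=\Hom_{KG_x}(KR_x,U),\qquad (mf)(r)=f(rm).\]
Note that $x$ is not required to be idempotent, or even regular.

All complexes below are concentrated in nonnegative degrees. For a chain complex $A_\bullet$ and a cochain complex $B^\bullet$ over a ring $S$, the hyperext $\Ext^n_S(A_\bullet,B^\bullet)$ is $H^n\Tot\Hom_S(P_\bullet,B^\bullet)$, where $P_\bullet\to A_\bullet$ is a quasi-isomorphism from a complex of projectives. It is invariant under quasi-isomorphisms in both variables. If $S$ is semisimple, it equals $\bigoplus_{p+q=n}\Hom_S(H_p(A_\bullet),H^q(B^\bullet))$. See~\cite[Section~5.7]{Weibel}.

\begin{Lemma}\label{l:adjoint}
Let $Q_\bullet\to KR_x$ be a resolution by $KG_x$-$KM$-bimodules that are projective over $KM$, and let $V$ be a $KM$-module. Up to quasi-isomorphism, the complex of $KG_x$-modules $Q_\bullet\otimes_{KM}V$ is independent of $Q_\bullet$. For every cochain complex $U^\bullet$ of $KG_x$-modules,
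\[\Ext^n_{KM}(V,\Coind_x(U^\bullet))\cong\Ext^n_{KG_x}(Q_\bullet\otimes_{KM}V,U^\bullet).\]
\end{Lemma}
\begin{proof}
Let $P_\bullet\to V$ be a free resolution. The two augmentations
\[KR_x\otimes_{KM}P_\bullet\longleftarrow\Tot(Q_\bullet\otimes_{KM}P_\bullet)\longrightarrow Q_\bullet\otimes_{KM}V\]
are $KG_x$-linear quasi-isomorphisms. The complex on the left consists of free $KG_x$-modules, and $\Hom_{KM}(P_\bullet,\Coind_x(U^\bullet))\cong\Hom_{KG_x}(KR_x\otimes_{KM}P_\bullet,U^\bullet)$ by adjunction.
\end{proof}

\section{Order complexes, coefficient systems and monoid actions}\label{s:3}

\subsection{Coefficient systems on posets}
Let $P$ be a poset with maximum $t$, and put $\partial P=P\setminus\{t\}$. We write the $q$-simplices of the order complex $\Delta(P)$ as chains $\sigma=(p_0>\cdots>p_q)$. For a covariant, respectively contravariant, functor $F$ from $P$ to $K$-modules, put
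\[C_q(P,F)=\bigoplus_\sigma F(\min\sigma),\qquad\text{respectively}\qquad C^q(P,F)=\prod_\sigma F(\min\sigma).\]
The differential is the alternating sum over faces, with the structure map of $F$ applied for the face omitting $p_q$. These are normalized complexes, so a weakly decreasing sequence with a repetition counts as zero. The relative complexes $C_\bullet(P,\partial P,F)$ and $C^\bullet(P,\partial P,F)$ involve only the chains with $\max\sigma=t$.

For a $K$-module $A$ and $p\in P$, let $A_{\geq p}$ be the functor, of either variance, that is constant with value $A$ on $\{p'\mid p'\geq p\}$ and zero elsewhere. Let $A_p$ be the functor with value $A$ at $p$ and zero elsewhere. We use the convention $\til H_{-1}(\emptyset,A)=A=\til H^{-1}(\emptyset,A)$.

\begin{Lemma}\label{l:poset}
Let $P$ be a poset with maximum $t$.
\begin{enumerate}
\item $C_\bullet(P,F)\to F(t)$ and $F(t)\to C^\bullet(P,F)$ are resolutions.
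\item The relative complexes of $A_{\geq p}$ are acyclic if $p\neq t$. If $p=t$, they consist of $A$ in degree $0$.
\item If $p\neq t$, the relative (co)homology of $A_p$ in degree $q$ is the reduced (co)homology of the open interval $(p,t)$ in degree $q-2$, with coefficients in $A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Prefixing $t$ to a chain gives a contracting homotopy in (1). The complexes in (2) are those of the pair $(\Delta([p,t]),\Delta([p,t)))$ with constant coefficients, and for $p\neq t$ both spaces are cones with apex $p$. For (3), delete the two ends of each chain $t>\cdots>p$.
\end{proof}

\subsection{Principal right ideals}
For a right $M$-set $X$, the category $X\rtimes M$ has object set $X$ and an arrow $(y,m)\colon ym\to y$ for each $y\in X$ and $m\in M$. Its nerve has $X\times M^q$ as its set of $q$-simplices, and its classifying space is $\mathcal B(X\rtimes M)$. This space is contractible if $X=eM$ with $e$ idempotent~\cite[Corollary~3.5]{St1}.

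A $KM$-module $V$ is a coefficient system on $X\rtimes M$, with the arrow $(y,m)$ acting as $m$. Let $C_\bullet(x,V)$ be the unnormalized chain complex of the pair $(\mathcal B(xM\rtimes M),\mathcal B(R(x)\rtimes M))$ with these coefficients. Thus $C_q(x,V)=KR_x\otimes K[M^q]\otimes V$, and
\begin{align*}
d(r,m_1,\ldots,m_q,v)={}&(rm_1,m_2,\ldots,m_q,v)+\sum_{i=1}^{q-1}(-1)^i(r,\ldots,m_im_{i+1},\ldots,v)\\
&+(-1)^q(r,m_1,\ldots,m_{q-1},m_qv).
\end{align*}
The group $G_x$ acts on the first factor. We write $H_q(x,V)$ for the homology. Since $KR_x$ is free over $K$, the bar resolution $C_\bullet(x,KM)\to KR_x$ satisfies the hypothesis of Lemma~\ref{l:adjoint}. Moreover $C_\bullet(x,V)=C_\bullet(x,KM)\otimes_{KM}V$.

Let $\Omega$ be the poset of principal right ideals of $M$, and $\Omega(x)$ the subposet of those contained in $xM$. Define a covariant functor on $\Omega$ by $\mathcal V(R)=KR\otimes_{KM}V$, and put
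\[D_\bullet(V)=C_\bullet(\Omega,\mathcal V),\qquad D_\bullet(x,V)=C_\bullet(\Omega(x),\partial\Omega(x),\mathcal V).\]
The monoid acts on $D_\bullet(V)$ by $m(\tau,z\otimes v)=(m\tau,mz\otimes v)$, and $G_x$ acts in the same way on $D_\bullet(x,V)$ through $\circ$. By Lemma~\ref{l:poset}(1), $D_\bullet(V)\to V$ is a resolution of $KM$-modules.

The monoid is \emph{right p.p.}\ if each principal right ideal is isomorphic, as a right $M$-set, to $eM$ for some idempotent $e$. Regular monoids are right p.p. For these, $\mathcal V$ is simply $eM\mapsto eV$, with inclusions as structure maps.

\begin{Prop}\label{p:pp}
If $M$ is right p.p., then $C_\bullet(x,V)$ and $D_\bullet(x,V)$ are quasi-isomorphic complexes of $KG_x$-modules.
\end{Prop}
\begin{proof}
Each $KR$ with $R\in\Omega$ is a projective right $KM$-module, so $D_\bullet(x,KM)$ consists of bimodules that are projective over $KM$. As a functor from $\Omega(x)$ to $K$-modules, $R\mapsto KR$ is $\bigoplus_{y\in xM}K_{\geq yM}$. By Lemma~\ref{l:poset}(2), the projection $D_0(x,KM)=K[xM]\to KR_x$ therefore makes $D_\bullet(x,KM)$ a resolution of $KR_x$. Now apply Lemma~\ref{l:adjoint}.
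\end{proof}

\subsection{Principal left ideals}
Let $\Lambda$ be the poset of principal left ideals of $M$, and $\Lambda(x)$ the subposet of those contained in $Mx$. Let $W$ be a $KM$-module. For $w\in W$ and $L\in\Lambda$, let $w|_L\colon L\to W$ be the map $y\mapsto yw$, and put
\[\mathcal W(L)=\{w|_L\mid w\in W\}.\]
Restriction of maps makes $\mathcal W$ a contravariant functor on $\Lambda$. Evaluation at $y$ identifies $\mathcal W(My)$ with $yW$. Define
\[C^\bullet(W)=C^\bullet(\Lambda,\mathcal W),\qquad C^\bullet(x,W)=C^\bullet(\Lambda(x),\partial\Lambda(x),\mathcal W),\]
and let $H^q(x,W)$ be the cohomology of the second complex.

The monoid acts on the right of $\Lambda$ by the order-preserving maps $L\mapsto Lm$. For a cochain $f\in C^q(W)$, a chain $\sigma$ and $y\in L=\min\sigma$, put
\begin{equation}\label{eq:action}
(mf)(\sigma)(y)=f(\sigma m)(ym).
\end{equation}
If $f(\sigma m)=w|_{Lm}$, then $(mf)(\sigma)=(mw)|_L$, so $mf$ is again a cochain. Formula~\eqref{eq:action} is compatible with faces and restrictions, and so it defines a left action of $M$ by cochain maps. By Lemma~\ref{l:poset}(1), $W\to C^\bullet(W)$ is a resolution of $KM$-modules. Similarly, $G_x$ acts on $C^\bullet(x,W)$ by $(gf)(\sigma)(y)=f(\sigma\circ g)(y\circ g)$.

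\section{Ext between arbitrary modules}\label{s:4}
Suppose that $M$ has finite height. By stability, $My\subsetneq Mx$ implies $\hgt(y)<\hgt(x)$. Hence $C^q(W)=0$ for $q>\hgt(1)$. We first describe the structure of this finite resolution.

\begin{Thm}\label{t:resolution}
Let $M$ be a monoid of finite height and $W$ a $KM$-module. Then $C^\bullet(W)$ has a filtration by complexes of $KM$-modules
\[C^\bullet(W)=F^0\supseteq F^1\supseteq\cdots\supseteq F^{\hgt(1)+1}=0,\]
natural in $W$, such that
\[F^k/F^{k+1}\cong\prod_{x\in T_k}\Coind_x(C^\bullet(x,W)).\]
\end{Thm}
\begin{proof}
Define the height of a chain $\sigma$ to be $\hgt(y)$, where $\max\sigma=My$. Let $F^k$ consist of the cochains vanishing on all chains of height less than $k$. Neither passing to a face nor multiplying on the right increases height, so $F^k$ is a subcomplex of $KM$-modules.

Let $f\in F^k$, $x\in T_k$ and $r\in R_x$. For a chain $\sigma$ in $\Lambda(x)$ and $y\in\min\sigma$, put
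\[\Theta_x(f)(r)(\sigma)(y)=f(\sigma\circ r)(y\circ r).\]
If $r=xb$, then $\Theta_x(f)(r)$ is the restriction of $bf\in F^k$ to $\Lambda(x)$. Chains in $\partial\Lambda(x)$ have height less than $k$, so this restriction lies in $C^\bullet(x,W)$. It also follows that $f\mapsto\Theta_x(f)(r)$ is a cochain map. The identity $y\circ(g\circ r)=(y\circ g)\circ r$ gives $\Theta_x(f)(g\circ r)=g\Theta_x(f)(r)$ for $g\in G_x$. We thus have a cochain map $\Theta_x\colon F^k\to\Coind_x(C^\bullet(x,W))$.

We check that it is $KM$-linear. Since $(y\circ r)m=y\circ(rm)$, we have
\[\Theta_x(mf)(r)(\sigma)(y)=f(\sigma\circ(rm))(y\circ(rm)).\]
If $rm\in R_x$, this is $\Theta_x(f)(rm)(\sigma)(y)$. If $rm\notin R_x$, then $\hgt(rm)<k$ by stability. The chain $\sigma\circ(rm)$ lies in $\Lambda(rm)$, so the right side vanishes. This is as required, because $rm$ is zero in $KR_x$.

It remains to show that $\Theta=(\Theta_x)_{x\in T_k}$ is surjective with kernel $F^{k+1}$. For each $x$, choose representatives $r$ of the $G_x$-orbits on $R_x$. By (G1), evaluation at these identifies $\Coind_x(C^q(x,W))$ with $\prod_rC^q(x,W)$. By (G1) and stability, as $x$ and $r$ vary, the ideals $Mr$ run exactly once through the principal left ideals generated by elements of height $k$.

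Fix $r=xb$ and choose $b'$ with $rb'=x$. By (G2), $\sigma\mapsto\sigma b$ is a bijection from the chains with maximum $Mx$ to the chains with maximum $Mr$. For $L\in\Lambda(x)$, precomposition with right multiplication by $b$ is an isomorphism $\mathcal W(Lb)\to\mathcal W(L)$, whose inverse comes from $b'$. So the $(x,r)$-component of $\Theta(f)$ records, bijectively, the values of $f$ on the chains with maximum $Mr$. Hence $\Theta(f)$ records bijectively the values of $f$ on the chains of height $k$, which proves the assertion.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{t:main}
Let $M$ be a monoid of finite height (e.g., a finite monoid), let $K$ be a commutative ring, and let $V,W$ be any $KM$-modules.
\begin{enumerate}
\item There is a spectral sequence, natural in $V$ and $W$ and concentrated in the columns $0\leq k\leq\hgt(1)$,
\[E_1^{k,n-k}=\prod_{x\in T_k}\Ext^n_{KG_x}(C_\bullet(x,V),C^\bullet(x,W))\Rightarrow\Ext^n_{KM}(V,W).\]
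\item If $M$ is right p.p.\ (e.g., regular), then $C_\bullet(x,V)$ may be replaced by the complex $D_\bullet(x,V)$ of the pair $(\Delta(\Omega(x)),\Delta(\partial\Omega(x)))$.
\item If $M$ is finite and $K$ is a good field, then
\[E_1^{k,n-k}\cong\bigoplus_{x\in T_k}\bigoplus_{p+q=n}\Hom_{KG_x}(H_p(x,V),H^q(x,W)).\]
\end{enumerate}
\end{Thm}
\begin{proof}
Let $P_\bullet\to V$ be a free resolution. The complex $\Tot\Hom_{KM}(P_\bullet,C^\bullet(W))$ has cohomology $\Ext^n_{KM}(V,W)$, and the subcomplexes $\Tot\Hom_{KM}(P_\bullet,F^k)$ form a finite filtration of it. The functors $\Hom_{KM}(P_i,-)$ are exact and preserve products. By Theorem~\ref{t:resolution}, the spectral sequence of the filtration therefore has
\[E_1^{k,n-k}=\prod_{x\in T_k}\Ext^n_{KM}(V,\Coind_x(C^\bullet(x,W))).\]
Lemma~\ref{l:adjoint}, applied to the bar resolution, gives (1). Proposition~\ref{p:pp} gives (2), and Maschke's theorem gives (3).
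\end{proof}

Next we show that the spectral sequence has a single column when $W$ is coinduced from a maximal subgroup.

\begin{Prop}\label{p:collapse}
Let $M$ have finite height, let $e$ be an idempotent, and let $W=\Coind_e(U)$. Then $C^\bullet(x,W)$ is acyclic for $x\notin J_e$, and $C^\bullet(e,W)$ is $U$ concentrated in degree $0$.
\end{Prop}
\begin{proof}
Let $w\in W$ and $L\in\Lambda$. Then $w|_L=0$ if and only if $w(ry)=0$ for all $r\in R_e$ and $y\in L$. Since $ry\in L$, and $ey=y$ for $y\in R_e$, this says that $w$ vanishes on $R_e\cap L$. Hence $\mathcal W\cong\prod_rU_{\geq Mr}$, where $r$ runs over representatives of the $G_e$-orbits on $R_e$. If $x\notin J_e$, then no $Mr$ equals $Mx$, and Lemma~\ref{l:poset}(2) gives acyclicity. By stability $R_e\cap Me=G_e$. Thus $\mathcal W$ vanishes on $\partial\Lambda(e)$, and $w|_{Me}\mapsto w(e)$ is an isomorphism of $KG_e$-modules $\mathcal W(Me)\to U$.
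\end{proof}

\begin{Rmk}
In this case Theorem~\ref{t:main} reduces to
\begin{equation}\label{eq:onecolumn}
\Ext^n_{KM}(V,\Coind_e(U))\cong\Ext^n_{KG_e}(C_\bullet(e,V),U),
\end{equation}
which by Lemma~\ref{l:adjoint} holds for every monoid and every $V$. Suppose that $V$ is projective over $K$ and inflated along the group completion map $\psi$. Then
\[(r,m_1,\ldots,m_q,v)\mapsto(r,m_1,\ldots,m_q)\otimes\psi(rm_1\cdots m_q)v\]
is an isomorphism from $C_\bullet(e,V)$ to $C_\bullet(e,K)\otimes V$ with the diagonal action of $G_e$. Both this complex and $C_\bullet(e,K)$ consist of projective $KG_e$-modules. So the right side of~\eqref{eq:onecolumn} is $\Ext^n_{KG_e}(C_\bullet(e,K),\Hom_K(V,U))$. Since $\mathcal B(eM\rtimes M)$ is contractible, $H_q(e,K)\cong\til H_{q-1}(\mathcal B(R(e)\rtimes M),K)$. The usual hyperext spectral sequence now yields~\eqref{eq:old}.
\end{Rmk}

\begin{Rmk}
For general $W$, some finiteness hypothesis is needed. If $M=(\mathbb N,+)$, then every $\partial\Lambda(x)$ has a maximum, and so every $C^\bullet(x,K)$ is acyclic. However, $\Ext^0_{KM}(K,K)=K$.
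\end{Rmk}

\section{A finite complex for right p.p.\ monoids}\label{s:5}
We now use both of our resolutions at once. Neither is projective or injective in general, but they are acyclic with respect to each other.

\begin{Thm}\label{t:finite}
Let $M$ be a finite right p.p.\ monoid (e.g., a finite regular monoid), and let $K$ be good for $M$. Let $V,W$ be $KM$-modules with $V$ projective over $K$. Then, for all $n\geq0$,
\[\Ext^n_{KM}(V,W)\cong H^n\Tot\Hom_{KM}(D_\bullet(V),C^\bullet(W)).\]
The double complex on the right vanishes outside $0\leq p,q\leq\hgt(1)$.
\end{Thm}
\begin{proof}
Chains in $\Omega$ and $\Lambda$ have length at most $\hgt(1)$, which gives the last assertion. We have $\Ext^n_{KM}(V,W)\cong\Ext^n_{KM}(D_\bullet(V),C^\bullet(W))$, so it suffices to prove that $\Ext^i_{KM}(D_p(V),C^q(W))=0$ for $i>0$. Fix $p$ and put $A=D_p(V)$. By Theorem~\ref{t:resolution}, it is enough to show that
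\[\Ext^i_{KM}(A,\Coind_x(U))\cong\Ext^i_{KG_x}(D_\bullet(x,A),U)\]
vanishes for $i>0$ and all $x$ and $U$. The isomorphism here comes from Lemma~\ref{l:adjoint} and Proposition~\ref{p:pp}.

For $R\in\Omega$, let $A_R$ be the sum of the summands $\mathcal V(\min\tau)$ of $A$ with $\max\tau\subseteq R$. We claim that the multiplication map $KR\otimes_{KM}A\to A$ is an isomorphism onto $A_R$. Choose an idempotent $e$ and an isomorphism $eM\to R$. The latter is left multiplication by the image $y$ of $e$, and $c\mapsto y\otimes c$ is an isomorphism $eA\to KR\otimes_{KM}A$. The element $e$ maps $A$ into $A_{eM}$ and fixes $A_{eM}$ pointwise, so $eA=A_{eM}$. Finally, left multiplication by $y$ carries the chains in $\Omega(e)$ bijectively to the chains in $\Omega(y)$, and it is an isomorphism on their coefficients. So it maps $A_{eM}$ isomorphically onto $A_R$, and the claim follows.

The claim is compatible with inclusions of right ideals. Hence the functor $R\mapsto KR\otimes_{KM}A$ on $\Omega(x)$ is the direct sum of the functors $\mathcal V(\min\tau)_{\geq\max\tau}$, taken over the $p$-simplices $\tau$ of $\Delta(\Omega(x))$. By Lemma~\ref{l:poset}(2), $D_\bullet(x,A)$ has homology only in degree $0$, and there it is a direct sum of $K$-modules of the form $\mathcal V(R)$. Each $\mathcal V(R)$ is isomorphic to a direct summand $eV$ of $V$, and so it is projective over $K$. Since $|G_x|$ is a unit in $K$, the module $H_0(x,A)$ is projective over $KG_x$. The required vanishing follows.
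\end{proof}

The p.p.\ hypothesis cannot be dropped, since the algebra of $\{1,x,0\}$ with $x^2=0$ has infinite global dimension over every field.

Let $K$ be a field. Let $a(x)$ be the largest $p$ such that $\til H_{p-2}(\Delta((R,xM)),K)\neq0$ for some $R\in\partial\Omega(x)$, where $(R,xM)$ is the open interval in $\Omega$. Put $a(x)=0$ if $\partial\Omega(x)$ is empty. Define $b(x)$ in the same way from $\Lambda(x)$.

\begin{Cor}\label{c:gldim}
If $M$ is a finite right p.p.\ monoid and $K$ is a good field, then the global dimension of $KM$ is at most $\max_{x\in M}(a(x)+b(x))$. This number is at most $2\hgt(1)$.
\end{Cor}
\begin{proof}
A functor on a finite poset has a finite filtration whose quotients are each supported at one element. By Lemma~\ref{l:poset}(3) and Proposition~\ref{p:pp}, $H_p(x,V)=0$ for $p>a(x)$, and $H^q(x,W)=0$ for $q>b(x)$. Apply Theorem~\ref{t:main}(3), and note that $a(x),b(x)\leq\hgt(x)$.
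\end{proof}

For regular monoids, bounds in terms of chains of ideals go back to Nico~\cite{Nico}; see also~\cite{MS}. The topological bound can be much smaller than $2\hgt(1)$. For instance, if the intervals of $\Omega$ and $\Lambda$ are all chains, then the global dimension is at most $2$.

We turn to bands, that is, monoids all of whose elements are idempotent. Let $M$ be a finite band. For a $\mathscr J$-class $X$, put $M_{\geq X}=\{m\mid X\subseteq MmM\}$. A product lies in $M_{\geq X}$ if and only if both factors do. So the indicator function of $M_{\geq X}$ defines a $KM$-module $K_X$ of rank one. Over a field, the $K_X$ are all the simple modules~\cite[Chapter~5]{repbook}.

Let $\Omega_X$ and $\Lambda_X$ be the posets of principal right and principal left ideals generated by elements of $M_{\geq X}$. After adjoining a base point, $\Delta(\Omega_X)_+$ becomes a left $M$-space on which the elements outside $M_{\geq X}$ act as the constant map to the base point. Likewise $\Delta(\Lambda_Y)_+$ is a right $M$-space. Put
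\[\Sigma_{X,Y}=\Delta(\Lambda_Y)_+\wedge_M\Delta(\Omega_X)_+ .\]
Precisely, we form the external smash product of the two pointed nerves, identify $(\sigma m,\tau)$ with $(\sigma,m\tau)$, and realize the resulting bisimplicial set. This is a finite CW complex.

\begin{Cor}\label{c:band}
Let $M$ be a finite band with $\mathscr J$-classes $X,Y$.
\begin{enumerate}
\item For every commutative ring $K$, $\Ext^n_{KM}(K_X,K_Y)\cong\til H^n(\Sigma_{X,Y},K)$.
\item If $K$ is a field, the first page in Theorem~\ref{t:main} is
\[E_1^{k,n-k}\cong\bigoplus_e\til H^{n-1}\bigl(\Delta(\Omega_X\cap\partial\Omega(e))\ast\Delta(\Lambda_Y\cap\partial\Lambda(e)),K\bigr),\]
where $e$ runs over $T_k\cap M_{\geq X}\cap M_{\geq Y}$ and $\ast$ is the join.
\end{enumerate}
\end{Cor}
\begin{proof}
For $V=K_X$, the functor $\mathcal V$ is constant with value $K$ on the upper set $\Omega_X$ and zero elsewhere. The same holds for $\mathcal W$ and $\Lambda_Y$ when $W=K_Y$. Thus $D_\bullet(K_X)$ is the reduced chain complex of $\Delta(\Omega_X)_+$, and $C^\bullet(K_Y)$ is the reduced cochain complex of $\Delta(\Lambda_Y)_+$, compatibly with the actions of $M$. By adjunction, the complex in Theorem~\ref{t:finite} is the $K$-dual of
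\[\Tot\bigl(\til C_\bullet(\Delta(\Lambda_Y)_+,K)\otimes_{KM}\til C_\bullet(\Delta(\Omega_X)_+,K)\bigr),\]
which is the reduced cellular chain complex of $\Sigma_{X,Y}$. The subgroups of $M$ are trivial, so every $K$ is good, and (1) follows.

For (2), $H_p(e,K_X)$ is $\til H_{p-1}(\Delta(\Omega_X\cap\partial\Omega(e)),K)$ if $e\in M_{\geq X}$, and is zero otherwise. There is a similar formula for $H^q(e,K_Y)$. Now use Theorem~\ref{t:main}(3) and the K\"unneth formula for joins.
\end{proof}

In a left regular band $\mathscr L=\mathscr J$, and so $\Lambda_Y\cap\partial\Lambda(e)$ has a minimum unless $e\in Y$. Only one term then survives in (2), and we recover~\cite[Theorem~4.1]{MSS}. The next two examples show the limits of such simplifications.

\begin{Example}
\emph{The spectral sequence need not degenerate at $E_1$.} Let $M$ be the band of self-maps of $\{1,2,3\}$ consisting of the identity, the constants $c_1,c_2,c_3$, and the maps $e,f$ that fix $1,2$ and satisfy $e(3)=1$, $f(3)=2$. Put $X=\{c_1,c_2,c_3\}$ and $Y=\{e,f\}$, and let $K$ be a field. The join in Corollary~\ref{c:band}(2) is $S^0$ at $e$, and is homotopy equivalent to $S^0\ast S^0$ at the identity. So $E_1$ has one copy of $K$ in each of the total degrees $1$ and $2$.

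On any extension of $K_X$ by $K_Y$, the idempotents $e$ and $f$ act unipotently, hence as the identity. Since $c_1=ec_3$ and $c_2=fc_3$, the action factors through the two-element semilattice, whose algebra is semisimple. Thus $\Ext^1_{KM}(K_X,K_Y)=0$, and the differential $d_1$ is nonzero.
\end{Example}

\begin{Example}
\emph{Constant coefficients do not suffice.} Let $M$ consist of an identity, a zero and the pairs $(i,j)$ with $1\leq i,j\leq3$. Here $(i,j)(k,l)$ is $(i,l)$ if $j\neq k$, and zero otherwise. This monoid is regular and has only trivial subgroups. Let $K$ be a field, let $W=\Coind_1(K)$, and let $V$ be the simple module attached to the $\mathscr J$-class of the pairs. The dimension of $V$ is the rank of the sandwich matrix $(1-\delta_{jk})$; see~\cite[Chapter~5]{repbook}. This rank is $2$ in characteristic $2$, and $3$ otherwise.

The complex $D_\bullet(1,V)$ is a surjection $K^3\to V$. By~\eqref{eq:onecolumn}, $\Ext^n_{KM}(V,W)$ is $K$ if $n=1$ and the characteristic is $2$, and it vanishes in all other cases. So its Euler characteristic depends on $K$. No CW pair with finitely generated total homology can have these groups as its cohomology over every field.
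\end{Example}

\section{Classifying spaces of bands}\label{s:6}
If $X$ is the minimal ideal of a finite band $M$, then $K_X$ is the trivial module, and Corollary~\ref{c:band} computes the cohomology of $\mathcal BM$. For a left regular band this space is contractible. We show that for general bands it can be any finite simply connected complex. As in~\cite{BB}, the plan is to realize mapping cones. The device of enlarging a monoid by a rectangular band already appears in~\cite{Sweeney,MS}.

For a right $N$-set $B$, write $B_{hN}=\mathcal B(B\rtimes N)$. This space has a canonical map to $\mathcal BN$. Since its $q$-simplices are $B\times N^q$, the construction preserves pushouts and takes injections to inclusions of subcomplexes. We repeatedly use the gluing lemma: a map between two pushouts along inclusions of subcomplexes is a homotopy equivalence if it is one on each of the three pieces.

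\begin{Lemma}\label{l:cone}
Let $N$ be a finite band and let $e\in N$ satisfy $eNe=\{e\}$. Let $B$ be a finite right $N$-set containing $eN$, with $Be=\{e\}$. Then the mapping cone of $B_{hN}\to\mathcal BN$ is homotopy equivalent to $\mathcal BM$ for some finite band $M$.
\end{Lemma}
\begin{proof}
Put $A=Ne$. The set $N\sqcup(A\times B)$ is a band under the product of $N$ and the rules
\[n(a,b)=(na,b),\qquad(a,b)n=(a,bn),\qquad(a,b)(a',b')=(a,b').\]
Multiplication $A\times eN\to N$ is injective, because $(ab)e=a$ and $e(ab)=b$. Identify $(a,b)$ with $ab$ for $b\in eN$. This is a congruence, since $b'a'=e$ for all $b'\in B$ and $a'\in A$. Let $M$ be the quotient band. Then $Me=A$, and $M$ is the pushout of right $N$-sets $N\cup_{A\times eN}(A\times B)$.

Left multiplication makes $M_{hN}$ a free $M$-CW complex with orbit space $\mathcal BN$. It contains the invariant subcomplex $A\times B_{hN}$, on which $M$ acts through the first factor. Let $C$ be the cone on $B_{hN}$, and attach $A\times C$ along this subcomplex. As $A=Me$, the result $Z$ is a projective $M$-CW complex, and $M\backslash Z$ is the mapping cone of $B_{hN}\to\mathcal BN$. On the other hand,
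\[Z=N_{hN}\cup_{A\times(eN)_{hN}}(A\times C).\]
The spaces $N_{hN}$, $(eN)_{hN}$ and $C$ are contractible, and hence so is $Z$. The orbit space of a contractible projective $M$-CW complex is homotopy equivalent to $\mathcal BM$ by~\cite[Corollary~6.7]{GS}.
\end{proof}

Let $\Gamma=\{0,+,-\}^m$ be the face monoid of the cube $[-1,1]^m$. Thus $(yg)_i=y_i$ if $y_i\neq0$, and $(yg)_i=g_i$ otherwise. It is a band, $y\Gamma$ is the set of faces of $y$, and its right ideals are the subcomplexes of the cube. We write $z\leq y$ for $z\in y\Gamma$, and put $\partial y=y\Gamma\setminus\{y\}$. A vertex $v$ satisfies $v\Gamma=\{v\}$, so $\mathcal B\Gamma=(v\Gamma)_{h\Gamma}$ is contractible.

Let $N$ be a monoid and put $N'=N\times\Gamma$. Let $Y$ be a right ideal of $\Gamma$, viewed as a poset, and let $\p\colon Y\to N^{op}$ be a functor. So we are given $\p(z,y)\in N$ for $z\leq y$, with $\p(y,y)=1$ and $\p(w,z)\p(z,y)=\p(w,y)$. Define a right $N'$-set $N\times_\p Y$, with underlying set $N\times Y$, by
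\[(n,y)(b,g)=(\p(yg,y)nb,\,yg).\]
When $\p$ is trivial we write $N\times Y$. Projection to the second coordinate is a functor $\pi\colon(N\times_\p Y)\rtimes N'\to Y$.

\begin{Lemma}\label{l:twisted}
The map $\mathcal B\pi\colon(N\times_\p Y)_{hN'}\to\Delta(Y)$ is a homotopy equivalence.
\end{Lemma}
\begin{proof}
We induct on $|Y|$, for all $\p$ at once, the empty case being trivial. Let $y$ be maximal in $Y$, and put $Y'=Y\setminus\{y\}$. The map $N\times y\Gamma\to N\times_\p Y$ given by $(n,z)\mapsto(\p(z,y)n,z)$ is equivariant, and it is bijective on the elements over $y$. So $N\times_\p Y$ is the pushout of $N\times_\p Y'$ and $N\times y\Gamma$ along $N\times\partial y$. This pushout lies over $\Delta(Y)=\Delta(Y')\cup_{\Delta(\partial y)}\Delta(y\Gamma)$. Induction applies to $Y'$ and to $\partial y$. Both $\Delta(y\Gamma)$ and $(N\times y\Gamma)_{hN'}=((1,y)N')_{hN'}$ are contractible. The gluing lemma completes the proof.
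\end{proof}

We need two standard facts. First, the category $\mathscr F(\mathscr C)$ of factorizations of a small category $\mathscr C$ has the arrows of $\mathscr C$ as objects, and an arrow $(a,n,b)\colon anb\to n$ for each composable triple. Its projections $\alpha(a,n,b)=a$ to $\mathscr C^{op}$ and $\beta(a,n,b)=b$ to $\mathscr C$ induce homotopy equivalences~\cite[\S1, proof of Theorem~A]{Quillen}.

Second, by Kan's simplicial approximation theorem~\cite[Section~III.4]{GJ}, every map $S^k\to\mathcal B\mathscr C$ is represented by a simplicial map from an iterated barycentric subdivision of $\partial\Delta^{k+1}$ to the nerve of $\mathscr C$. In other words, it is represented by a functor $P\to\mathscr C$, where $P$ is the poset of nonempty faces of a triangulation of $S^k$.

\begin{Prop}\label{p:attach}
Let $N$ be a finite band, and let $f\colon S^k\to\mathcal BN$ with $k\geq1$. Then the mapping cone of $f$ is homotopy equivalent to the classifying space of a finite band.
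\end{Prop}
\begin{proof}
We first realize $f$ by a finite set with an action. Choose a homotopy inverse $(\mathcal B\beta)^{-1}$ for the projection $\mathscr F(N)\to N$. Represent $\mathcal B\alpha\circ(\mathcal B\beta)^{-1}\circ f$ by a functor $P\to N^{op}$ as above. Number the vertices of the triangulation $1,\ldots,m-1$, and put
\[Y=\{y\in\Gamma\mid\{i\mid y_i=+\}\neq\emptyset\text{ and }\{i\mid y_i\neq-\}\in P\}.\]
This is a right ideal, and $y_m=-$ for every $y\in Y$. The two sets in the definition identify $Y$ with the poset of closed intervals of $P$, ordered by inclusion, which is $\mathscr F(P)^{op}$. Hence the order-preserving map $Y\to P$ given by $y\mapsto\{i\mid y_i\neq-\}$ is a homotopy equivalence. Let $\p$ be its composite with $P\to N^{op}$, and put $B'=N\times_\p Y$.

Define a functor $\gamma\colon B'\rtimes N'\to\mathscr F(N)$ by sending the object $(n,y)$ to $n$, and the arrow $((n,y),(b,g))$ to $(\p(yg,y),n,b)$. Then $\alpha\gamma=\p\pi$, while $\beta\gamma$ is the canonical functor $B'\rtimes N'\to N'\to N$. By Lemma~\ref{l:twisted} and the contractibility of $\mathcal B\Gamma$, the map $B'_{hN'}\to\mathcal BN'$ is therefore homotopic to $f$, up to homotopy equivalences of source and target.

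We now modify $B'$ so that Lemma~\ref{l:cone} applies. Choose $e$ in the minimal ideal of $N$, so that $eNe=\{e\}$. Put $e'=(e,(-,\ldots,-))\in N'$. Then $e'N'e'=\{e'\}$, and we identify $e'N'$ with $eN$, on which $\Gamma$ acts trivially. Let $Y_0$ be the set of vertices of $Y$. Let $B''$ be the pushout of $N\times Y_0\subseteq B'$ along the equivariant map $N\times Y_0\to eN$, $(n,v)\mapsto en$. By Lemma~\ref{l:twisted} and the gluing lemma, $\pi$ induces a homotopy equivalence $B''_{hN'}\to\Delta(Y)/Y_0$.

The cubical complex $Y$ is connected because $k\geq1$. Choose a spanning tree $T$ in its $1$-skeleton. For each edge $t$ of $T$, let $\hat t\in\Gamma$ be the square obtained by changing $t_m$ from $-$ to $0$. Define $\theta_t\colon N\times\partial\hat t\to B''$ by
\[\theta_t(n,t)=(en,t),\qquad\theta_t(n,z)=en\in eN\quad(z\neq t).\]
This map is equivariant, because $e\p(v,t)en=en$ for both endpoints $v$ of $t$. Let $B$ be obtained from $B''$ by attaching $N\times\hat t\Gamma$ along $\theta_t$ for every edge $t$ of $T$.

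On $N\times t\Gamma$, the map $\theta_t$ lifts to the map $(n,z)\mapsto(\p(z,t)en,z)$ into $B'$, which commutes with the projections to $Y$. The part over the other three sides of $\hat t$ is sent into $eN$. So $\theta_t$ lies over the map $\Delta(\partial\hat t)\to\Delta(Y)/Y_0$ that runs once around the loop $t$ and collapses the other three sides. By the gluing lemma, we obtain a homotopy equivalence from $B_{hN'}$ to the space $Y^+$ formed from $\Delta(Y)/Y_0$ by filling each of these loops with a disc.

The space $Y^+$ is the pushout of $\Delta(T)\subseteq\Delta(Y)$ along a map from the tree $\Delta(T)$ to a wedge of discs. Hence $\Delta(Y)\to Y^+$ is a homotopy equivalence. It follows that $B'_{hN'}\to B_{hN'}$ is a homotopy equivalence, and this map commutes with the canonical maps to $\mathcal BN'$. Thus the mapping cone of $B_{hN'}\to\mathcal BN'$ is homotopy equivalent to that of $f$.

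Finally, right multiplication by $e'$ sends every element of $B$ to one lying over a vertex, and all of these belong to $eN$. Hence $Be'\subseteq(eN)e'=\{e'\}$, and Lemma~\ref{l:cone} applies to the finite band $N'$ and the set $B$.
\end{proof}

\begin{Thm}\label{t:bands}
A CW complex is homotopy equivalent to the classifying space of a finite band if and only if it is homotopy equivalent to a finite simply connected CW complex.
\end{Thm}
\begin{proof}
We use the fact that a simply connected CW complex with finitely generated total homology is homotopy equivalent to a finite complex with one vertex and no $1$-cells~\cite[Proposition~4C.1]{Hatcher}.

If $M$ is a finite band, then $\pi_1(\mathcal BM)$ is the group completion of $M$, which is trivial. The space $\mathcal BM$ has finite skeleta, and its integral cohomology vanishes in large degrees by Corollary~\ref{c:band}. So its total homology is finitely generated, and it has the homotopy type of a finite complex.

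Conversely, a finite complex with one vertex and no $1$-cells is built from a point by repeatedly taking mapping cones of maps from spheres $S^k$ with $k\geq1$. A point is the classifying space of the trivial band. The result follows from Proposition~\ref{p:attach} by induction on the number of cells.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aoki} T.~Aoki, \emph{Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory}, arXiv:2609.15927.
\bibitem{BB} O.~Ben-Bassat, \emph{On a conjecture of Fiedorowicz}, arXiv:2610.38760.
\bibitem{CP} A.~H. Clifford and G.~B. Preston, \emph{The algebraic theory of semigroups, Vol.~I}, Amer. Math. Soc., 1961.
\bibitem{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Abstract Kazhdan--Lusztig theories}, T\^ohoku Math. J. \textbf{45} (1993), 511--534.
\bibitem{CS} A.~Costa and B.~Steinberg, \emph{The Sch\"utzenberger category of a semigroup}, Semigroup Forum \textbf{91} (2015).
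\bibitem{DS} G.~Dalezios and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Linear Reedy categories, quasi-hereditary algebras and model structures}, arXiv:2409.06823.
\bibitem{DLL} Z.~Di, L.~Li and L.~Liang, \emph{Representations of generalized linear Reedy categories and abelian model structures}, arXiv:2601.01187.
\bibitem{Fied} Z.~Fiedorowicz, \emph{Classifying spaces of topological monoids and categories}, Amer. J. Math. \textbf{106} (1984), 301--350.
\bibitem{GJ} P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Birkh\"auser, 1999.
\bibitem{GS} R.~D. Gray and B.~Steinberg, \emph{Topological finiteness properties of monoids, I: Foundations}, Algebr. Geom. Topol. \textbf{22} (2022); arXiv:1706.04387.
\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.
\bibitem{MSS} S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Combinatorial topology and the global dimension of algebras arising in combinatorics}, J. Eur. Math. Soc. \textbf{17} (2015), 3037--3080.
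\bibitem{MSS2} S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021).
\bibitem{MS} A.~Martinian and B.~Steinberg, \emph{Realizing wedges of Moore spaces as classifying spaces of finite semigroups}, arXiv:2511.12657.
\bibitem{Nico} W.~R. Nico, \emph{An improved upper bound for global dimension of semigroup algebras}, Proc. Amer. Math. Soc. \textbf{35} (1972), 34--36.
\bibitem{Putcha} M.~S. Putcha, \emph{Complex representations of finite monoids II. Highest weight categories and quivers}, J. Algebra \textbf{205} (1998), 53--76.
\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.
\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, 2009.
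\bibitem{repbook} B.~Steinberg, \emph{Representation theory of finite monoids}, Springer, 2016.
\bibitem{St1} B.~Steinberg, \emph{Topology and monoid representations I: Foundations}, arXiv:2306.16379.
\bibitem{St2} B.~Steinberg, \emph{Topology and monoid representations II: left regular bands of groups and Hsiao's monoid of ordered $G$-partitions}, arXiv:2404.03475.
\bibitem{Sweeney} D.~Sweeney, \emph{Homotopy types of small semigroups}, preprint, 2025.
\bibitem{Weibel} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.
\end{thebibliography}

\end{document}
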